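\documentclass[a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dv}{\operatorname{div}}
\begin{document}
\title{Well-posedness of renormalized solutions for a stochastic $p$-Laplace equation with measure initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Dirichlet problem for the $p$-Laplace evolution equation on a bounded domain $D\subset\R^d$, driven by It\^o noise with a Lipschitz coefficient. The initial value is a random finite signed measure. For $p>2d/(d+1)$ we prove existence, uniqueness and a contraction principle for renormalized solutions with every such initial value, and we show that this range of $p$ is optimal. For integrable initial values the results hold for all $1<p<\infty$. The noise may be infinite-dimensional and its coefficient may be unbounded. The main step is a uniqueness theorem for the deterministic equation with measure initial data, which also answers a question left open by DiBenedetto and Herrero.
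\end{abstract}

\section{Introduction}
\subsection{Motivation of the study}
The equation $\partial_tu=\Delta_pu:=\dv(|\nabla u|^{p-2}\nabla u)$ is a basic model of nonlinear diffusion and filtration, and an It\^o integral on its right-hand side represents random sources. The natural initial value is a distribution of finite mass. Such a distribution need not have a density: it may be concentrated on points, surfaces or fractal sets.

Square integrable initial values are covered by the theory of monotone SPDEs (see \cite{KR}, \cite{LR}). Integrable ones call for renormalized solutions, developed for deterministic parabolic problems in \cite{Bl}, \cite{BM}, \cite{BMR}. Sapountzoglou and Zimmermann \cite{SZ1} proved well-posedness in this framework for $u_0\in L^1(\Omega\times D)$, $1<p<\infty$ and additive noise driven by one Brownian motion. In \cite{SZ2} they treated a multiplicative Lipschitz coefficient which is independent of $x$, vanishes at zero and, for the existence theorem, is bounded.

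For measures there is an obstacle even without noise. DiBenedetto and Herrero \cite{DH1} solved the Cauchy problem with measure initial data for $p>2$. They proved uniqueness for locally integrable data and left it open for measures (see \cite{DH2} for $p<2$). Uniqueness is known for a Dirac mass (see \cite{KV}, \cite{La}, \cite{CQW}). For the porous medium equation, Pierre \cite{Pi} settled the corresponding question by a duality argument which relies on the linearity of the Laplacian. We know of no earlier uniqueness theorem for the $p$-Laplace equation with general measure initial data. The difficulty is that the $L^1$-contraction principle requires $\|u(t)-v(t)\|_1\to0$ as $t\to0$, whereas the initial condition gives only weak convergence.

We close this gap by comparing a nonnegative solution $u$ with the whole family $v_\sigma(x,t)=\sigma v(x,\sigma^{p-2}t)$ generated by a second solution $v$. This is the scaling of B\'enilan and Crandall \cite{BC1}. The function $\max(u,v_\sigma)$ solves the equation up to a finite defect measure. We blow up at a typical point of the initial measure, as in the theory of tangent measures \cite{Pr}, and all these defects disappear. A rigidity result then shows that the blow-up limits of $u$ and $v$ coincide. The stochastic problem is reduced to the deterministic one by a short-time estimate which is uniform on bounded sets of $L^1$.

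\subsection{Statement of the problem}
Let $D\subset\R^d$ be a bounded Lipschitz domain, $T>0$, $Q_T=(0,T)\times D$ and $1<p<\infty$. Let $(\Omega,\F,P,(\F_t))$ be a stochastic basis satisfying the usual conditions, and let $W=(\beta_j)_{j\ge1}$ be a sequence of independent $\F_t$-Brownian motions. The coefficient $\Phi:\Omega\times[0,T]\times D\times\R\to\ell^2$ is jointly measurable, with the progressive $\sigma$-algebra on $\Omega\times[0,T]$, and satisfies
\begin{equation}\label{phi}
|\Phi(\cdot,r)-\Phi(\cdot,r')|\le L|r-r'|,\qquad g:=|\Phi(\cdot,0)|\in L^2(\Omega\times Q_T).
\end{equation}
Writing $\Phi(u)\,dW=\sum_j\Phi_j(\omega,t,x,u)\,d\beta_j$, we consider
\begin{equation}\label{P}
\begin{aligned}
du-\Delta_pu\,dt&=\Phi(u)\,dW&&\text{in }\Omega\times Q_T,\\
u&=0&&\text{on }\Omega\times(0,T)\times\partial D,\\
u(0)&=\mu .
\end{aligned}
\end{equation}
Let $\mathcal M(D)$ be the space of finite signed Borel measures on $D$, with the total variation norm $\|\cdot\|$. A \emph{random measure} is a map $\mu:\Omega\to\mathcal M(D)$ such that $\int\zeta\,d\mu$ is $\F_0$-measurable for all $\zeta\in C(\overline D)$ and $\E\|\mu\|<\infty$. Renormalized solutions are defined in Section \ref{S3}.

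\begin{theorem}\label{main}
Assume \eqref{phi}.
\begin{itemize}
\item[(a)] If $1<p<\infty$, then \eqref{P} has a unique renormalized solution for every $\F_0$-measurable initial value in $L^1(\Omega\times D)$.
\item[(b)] If $p>\frac{2d}{d+1}$, then \eqref{P} has a unique renormalized solution for every random measure $\mu$. The solutions for $\mu$ and $\mu'$ satisfy $\E\|u(t)-u'(t)\|_1\le\E\|\mu-\mu'\|$ for $0<t\le T$.
\item[(c)] If $1<p\le\frac{2d}{d+1}$ and $x_0\in D$, then \eqref{P} has no renormalized solution with $\mu=\delta_{x_0}$.
\end{itemize}
\end{theorem}

Thus \eqref{P} is well-posed for all finite measures if and only if $p>2d/(d+1)$. In the range of (c) we do not decide existence or uniqueness for singular measures without atoms.

Sections \ref{S2} and \ref{S3} introduce strong and renormalized solutions. Part (a) is proved in Sections \ref{S4} and \ref{S5}. Section \ref{S6} treats the deterministic problem with measure data. Parts (b) and (c) follow in Sections \ref{S7} and \ref{S8}.

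Throughout, $T_k$ is the truncation at the levels $\pm k$, and
\[
a(\xi)=|\xi|^{p-2}\xi,\qquad \Theta(\xi,\zeta)=(a(\xi)-a(\zeta))\cdot(\xi-\zeta),\qquad \lambda=d(p-2)+p .
\]
Note that $p>2d/(d+1)$ means $\lambda>0$. We fix a smooth, even, convex function $\eta$ with $\eta(r)=|r|$ for $|r|\ge1$ and put $\eta_\delta(r)=\delta\eta(r/\delta)$. Then $|r|\le\eta_\delta(r)\le|r|+\delta$, $|\eta_\delta'|\le1$ and $0\le\eta_\delta''\le C\delta^{-1}\one_{\{|r|<\delta\}}$.

\section{Strong solutions and It\^o formula}\label{S2}
We allow any starting time $s\in[0,T)$. Constants do not depend on $s$. Set
\[
\mathcal X_s=L^2(\Omega;C([s,T];L^2(D)))\cap L^p(\Omega\times(s,T);W^{1,p}_0(D)).
\]

\begin{theorem}\label{strong}
For every $\F_s$-measurable $u_s\in L^2(\Omega\times D)$ there is a unique strong solution, that is, an adapted $u\in\mathcal X_s$ with $u(s)=u_s$ and $du=\Delta_pu\,dt+\Phi(u)\,dW$. Moreover,
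\begin{equation}\label{L2}
\E\sup_{s\le\tau\le t}\|u(\tau)\|_2^2\le C\,\E\|u_s\|_2^2+C\,\E\int_s^t\|g\|_2^2\,d\tau .
\end{equation}
\end{theorem}
\begin{proof}
This is the theorem of Krylov and Rozovskii (\cite{KR}, or \cite[Theorem 4.2.4]{LR}) with $V=W^{1,p}_0(D)\cap L^2(D)$ and $H=L^2(D)$. The hypotheses on $-\Delta_p$ are checked in \cite[Theorem 2.1]{SZ1}. By \eqref{phi}, the noise coefficient is Lipschitz from $H$ to the Hilbert--Schmidt operators. Estimate \eqref{L2} follows from the It\^o formula for $\|u\|_2^2$ and the inequalities of Burkholder--Davis--Gundy and Gronwall.
\end{proof}

The next statement is a two-component version of \cite[Proposition 4.2]{SZ1}. It is proved in the Appendix.

\begin{proposition}\label{ito}
For $i=1,2$ let $X^i\in\mathcal X_s$ be adapted with $dX^i=(\dv G^i+f^i)\,dt+h^i\,dW$. Here $G^i$, $f^i$, $h^i$ are progressively measurable, with $|G^i|\in L^{p'}$, $f^i\in L^1$ and $|h^i|\in L^2$ on $\Omega\times(s,T)\times D$. Let $F\in C^{1,2}([s,T]\times\R^2)$ have bounded derivatives $F_i$, $F_{ij}$ with respect to $X$, and let $|\partial_tF|\le C(1+|X|)$. Assume that $\psi\in C_c^\infty(D)$, or that $\psi\equiv1$ and $F_i(t,0)=0$. Then, summing over repeated indices,
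\begin{align*}
d\int_D\psi F(t,X)\,dx={}&\int_D\Big[\psi\,\partial_tF-G^i\cdot\nabla(\psi F_i)+\psi F_if^i+\tfrac12\psi F_{ij}\,h^i\cdot h^j\Big]dx\,dt\\
&+\Big(\int_D\psi F_ih^i\,dx\Big)dW .
\end{align*}
\end{proposition}

\section{Renormalized solutions}\label{S3}
In Sections \ref{S3}--\ref{S5}, $\iint$ denotes integration over $(s,T)\times D$.

\begin{definition}\label{defL1}
Let $u_s\in L^1(\Omega\times D)$ be $\F_s$-measurable. An adapted process $u\in L^1(\Omega;C([s,T];L^1(D)))$ with $u(s)=u_s$ is a renormalized solution on $[s,T]$ if the following hold.
\begin{itemize}
\item[(i)] $T_k(u)\in L^p(\Omega\times(s,T);W^{1,p}_0(D))$ for all $k>0$.
\item[(ii)] For all $H\in C^2(\R)$ with $H(0)=0$ and $H'$ compactly supported,
\[
dH(u)=\Big[\dv\big(H'(u)a(\nabla u)\big)+H''(u)\big(\tfrac12|\Phi(u)|^2-|\nabla u|^p\big)\Big]dt+H'(u)\Phi(u)\,dW
\]
when tested with functions in $C_c^\infty(D)$.
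\item[(iii)] $\displaystyle\lim_{k\to\infty}\frac1k\,\E\iint_{\{k<|u|<2k\}}|\nabla u|^p=0$.
\end{itemize}
\end{definition}
As usual, $\nabla u:=\nabla T_k(u)$ on $\{|u|<k\}$. Proposition \ref{ito} applies to the processes $H(u)$ in (ii).

\begin{definition}\label{defM}
Let $\mu$ be a random measure. A process $u:\Omega\times(0,T]\to L^1(D)$ is a renormalized solution of \eqref{P} if it is a renormalized solution on $[s,T]$ for every $s\in(0,T)$, if $\sup_{0<t\le T}\E\|u(t)\|_1<\infty$, and if
\[
\int_Du(t)\zeta\,dx\to\int_D\zeta\,d\mu\quad\text{in probability as }t\to0,\quad\text{for all }\zeta\in C(\overline D).
\]
\end{definition}

\begin{remark}
Theorem \ref{main}(a) refers to Definition \ref{defL1} with $s=0$. Such a solution also satisfies Definition \ref{defM}, so the two notions agree for integrable data whenever (b) applies. Condition (iii) follows by summation from the condition $\E\iint_{\{k<|u|<k+1\}}|\nabla u|^p\to0$ used in \cite{SZ1}. Hence, for additive noise, our solution is the one constructed there.
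\end{remark}

\begin{lemma}\label{energy}
Strong solutions are renormalized solutions. With $\vartheta_k(r)=|r|\min(1,|r|/k)$, they satisfy
\begin{equation}\label{en}
\frac1k\,\E\iint|\nabla T_k(u)|^p\le2\,\E\int_D\vartheta_k(u_s)+\frac1k\,\E\iint g^2+2L^2\,\E\iint\vartheta_k(u).
\end{equation}
\end{lemma}
\begin{proof}
Conditions (i) and (iii) are clear, and (ii) follows from Proposition \ref{ito}. Let $\chi$ be continuous with $\one_{[-1,1]}\le\chi\le\one_{[-2,2]}$. For \eqref{en}, apply Proposition \ref{ito} with $\psi\equiv1$, $F''=\chi(\cdot/k)$ and $F(0)=F'(0)=0$. Then use $0\le F\le2k\vartheta_k$ and $\frac12F''(u)|\Phi(u)|^2\le g^2+2L^2k\vartheta_k(u)$.
\end{proof}

Let $u$ be a renormalized solution and put
\[
E_k(u)=\E\iint_{\{k-1<|u|<k+1\}}\big(|\nabla u|^p+|\Phi(u)|^2\big).
\]
By (iii), \eqref{phi} and the integrability of $u$,
\begin{equation}\label{ces}
\lim_{n\to\infty}\frac1n\sum_{n<k<2n}E_k(u)=0 .
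\end{equation}
We fix odd functions $H_k\in C^2(\R)$ with $H_k'=1$ on $[0,k]$, $H_k'=0$ on $[k+1,\infty)$, $0\le H_k'\le1$ and $|H_k''|\le2$.

\section{Comparison principle}\label{S4}
\begin{theorem}\label{contr}
Let $u,v$ be renormalized solutions on $[s,T]$ and $w=u-v$. Then
\[
\E\big[\|w(t)\|_1\,\big|\,\F_s\big]\le\|w(s)\|_1\quad(s\le t\le T),\qquad\E\sup_{s\le t\le T}\|w(t)\|_1\le C\,\E\|w(s)\|_1 .
\]
\end{theorem}
\begin{proof}
By \eqref{ces}, $E_k:=E_k(u)+E_k(v)\to0$ along a sequence of integers $k\to\infty$. Fix $0<\delta<1$ and apply Proposition \ref{ito} to $\eta_\delta(z_k)$, where $z_k=H_k(u)-H_k(v)$. The drift terms containing $H_k''$ have $L^1$-norm at most $CE_k$. The remaining drift is the integral of
\begin{align*}
\eta_\delta''(z_k)\Big[&-\big(H_k'(u)a(\nabla u)-H_k'(v)a(\nabla v)\big)\cdot\big(H_k'(u)\nabla u-H_k'(v)\nabla v\big)\\
&+\tfrac12\big|H_k'(u)\Phi(u)-H_k'(v)\Phi(v)\big|^2\Big].
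\end{align*}
On $\{|u|\le k,\ |v|\le k\}$ this is at most $CL^2\delta$, by the monotonicity of $a$ and \eqref{phi}. Outside this set, $\eta_\delta''(z_k)\ne0$ forces both $|u|>k-1$ and $|v|>k-1$. By Young's inequality, the contribution of that region has $L^1$-norm at most $C\delta^{-1}E_k$.

By dominated convergence, the stochastic integrands converge a.s.\ in $L^2(s,T;\ell^2)$ to $\int_D\eta_\delta'(w)(\Phi(u)-\Phi(v))\,dx$. Letting $k\to\infty$, we obtain a.s., for all $t$,
\[
\|w(t)\|_1\le\|w(s)\|_1+C\delta+N_\delta(t),\qquad N_\delta(t)=\int_s^t\Big(\int_D\eta_\delta'(w)(\Phi(u)-\Phi(v))\,dx\Big)dW .
\]
We have $d\langle N_\delta\rangle\le L^2\|w\|_1^2\,dt$ and $\E\sup_t\|w(t)\|_1<\infty$. Hence $N_\delta$ is a martingale, and the first assertion follows as $\delta\to0$. The Burkholder--Davis--Gundy inequality gives
\[
\E\sup_t|N_\delta|\le C\,\E\Big(\sup_t\|w\|_1\int_s^T\|w\|_1\,dt\Big)^{1/2}\le\frac12\,\E\sup_t\|w\|_1+C\int_s^T\E\|w\|_1\,dt ,
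\]
which yields the second assertion.
\end{proof}

Comparing $u$ with the strong solution that starts from $0$, and using \eqref{L2}, we get
\begin{equation}\label{sup}
\E\sup_{s\le t\le T}\|u(t)\|_1\le C\big(1+\E\|u(s)\|_1\big).
\end{equation}
In particular, by monotone convergence, a solution in the sense of Definition \ref{defM} satisfies $\E\sup_{0<t\le T}\|u(t)\|_1<\infty$.

\section{Existence for integrable initial data}\label{S5}
\begin{theorem}\label{exL1}
Let $1<p<\infty$ and let $u_s\in L^1(\Omega\times D)$ be $\F_s$-measurable. There is a unique renormalized solution on $[s,T]$ with initial value $u_s$, and it satisfies \eqref{en}.
\end{theorem}
\begin{proof}
Uniqueness follows from Theorem \ref{contr}. Let $u_n$ be the strong solution with initial value $T_n(u_s)$. By Theorem \ref{contr}, $u_n$ converges in $L^1(\Omega;C([s,T];L^1(D)))$ to an adapted process $u$. By \eqref{en} and uniform integrability,
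\begin{equation}\label{tail}
\lim_{k\to\infty}\sup_n\frac1k\,\E\iint|\nabla T_k(u_n)|^p=0 .
\end{equation}
Moreover $T_k(u_n)\rightharpoonup T_k(u)$ in $L^p(\Omega\times(s,T);W_0^{1,p}(D))$ for each $k$, which gives (i). We show that this convergence is strong, using the test functions of Blanchard \cite{Bl} as in \cite{SZ1}. Write $z=u_n-u_m$ and $a_n=a(\nabla u_n)$.

Apply Proposition \ref{ito} to $F(z)$, where $F''=\chi$ and $F(0)=F'(0)=0$. This gives
\begin{equation}\label{theta}
\E\iint_{\{|z|\le1\}}\Theta(\nabla u_n,\nabla u_m)\le C\,\E\|z(s)\|_1+C\,\E\iint|z|\longrightarrow0\qquad(n,m\to\infty).
\end{equation}
On $A_R=\{|u_n|\le R,\ |z|\le1\}$ both gradients are bounded in $L^p$. So \eqref{theta} and Lemma \ref{vec}(a) imply
\begin{equation}\label{AR}
\one_{A_R}\nabla z\to0\ \text{ in }L^p,\qquad\one_{A_R}(a_n-a_m)\to0\ \text{ in }L^{p'} .
\end{equation}
Hence $(\nabla u_n)$ is Cauchy in measure. By the weak convergence of the truncations, its limit is $\nabla u$.

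Fix $k$ and $R\ge4k$. Choose an even $H\in C^2(\R)$ with $H(0)=0$, $H''=1$ on $[0,k]$, $H''\ge-Ck/R$ and $H'=0$ on $[R,\infty)$. Choose $Z\in C^2(\R;[0,1])$ with $Z=0$ near $0$ and $Z=1$ outside $(-1,1)$. Proposition \ref{ito} for $H(u_n)Z(z)$ yields
\begin{align*}
\E\iint H''(u_n)Z(z)|\nabla u_n|^p={}&-\Big[\E\int_DH(u_n)Z(z)\Big]_s^T-\E\iint H(u_n)Z''(z)\,\Theta(\nabla u_n,\nabla u_m)\\
&-\E\iint H'(u_n)Z'(z)\big[a_n\cdot\nabla z+(a_n-a_m)\cdot\nabla u_n\big]+\E\iint J ,
\end{align*}
where the It\^o correction satisfies $|J|\le C_R(1+g^2)\min(1,|z|)$. By \eqref{theta} and \eqref{AR}, the right-hand side tends to $0$. Therefore
\[
\limsup_{n,m\to\infty}\E\iint_{\{|u_n|\le k,\ |z|>1\}}|\nabla u_n|^p\le\frac{Ck}R\sup_n\E\iint|\nabla T_R(u_n)|^p .
\]
Letting $R\to\infty$ and using \eqref{tail}, we see that the left-hand side is $0$. Now
\[
|\nabla T_k(u_n)|\le\one_{\{|u_n|\le k,\ |z|>1\}}|\nabla u_n|+\one_{A_k}|\nabla z|+|\nabla T_{k+1}(u_m)| .
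\]
For a fixed large $m$, the first two terms are small in $L^p$ uniformly in $n\ge m$. Thus $(|\nabla T_k(u_n)|^p)_n$ is uniformly integrable for every $k$. Vitali's theorem and the It\^o isometry allow us to pass to the limit in (ii). Finally, \eqref{en} and (iii) follow from Fatou's lemma and \eqref{tail}.
\end{proof}

This proves Theorem \ref{main}(a). We record a consequence of \eqref{en} in the spirit of \cite{BG}.

\begin{lemma}\label{flux}
Suppose that $\E\int_0^T\!\int_D|\nabla T_k(u)|^p\le Kk$ for all $k\ge1$. Then, for $q>p-1$, $k\ge1$, $t\le T$ and measurable $B\subset D$,
\[
\E\int_0^t\!\!\int_B|\nabla u|^{p-1}\le C(p,q)\,K^{1/p'}k^{(p-1-q)/p}\Big(\E\int_0^t\!\!\int_B(k+|u|)^q\Big)^{1/p}.
\]
\end{lemma}
\begin{proof}
Summation over dyadic levels gives $\E\int_0^T\!\int_D|\nabla u|^p(k+|u|)^{-q/(p-1)}\le CKk^{1-q/(p-1)}$. Now apply H\"older's inequality.
\end{proof}

\section{The deterministic problem with measure initial data}\label{S6}
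In this section $\lambda>0$ and $\Phi=0$. A \emph{weak solution} is a continuous function with $\nabla u\in L^p_{\rm loc}$ which solves $\partial_tu=\Delta_pu$ in distributions. Narrow and vague convergence refer to bounded and to compactly supported continuous test functions, respectively.

\subsection{Known results}
\textbf{(K1) Semigroups} (see \cite{BC2}). The equation generates order preserving contraction semigroups $S_D(t)$ on $L^1(D)$ and $S(t)$ on $L^1(\R^d)$. They are odd and respect the scalings of the equation. For $f\in L^2(D)$, $S_D(t)f$ is the strong solution. Extend functions by zero. For $f\ge0$ we have $S_D(t)f\le S(t)f$, and $S(t)f$ is the limit of the Dirichlet solutions on large balls.

Following \cite{NV}, we call $u:(0,\infty)\to L^1(\R^d)$ an (extended) \emph{semigroup solution} if $u(t+s)=S(t)u(s)$ for all $s,t>0$. The same term is used on $D$, with $S_D$ in place of $S$.

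\medskip\noindent
\textbf{(K2) A priori estimates.} Let $0\le f\in L^1(\R^d)$. Then $u=S(\cdot)f$ is a weak solution. Assume that $\int_{B_R}f\le AR^d$ for all $R\ge\rho$, and put $t_*=\rho^pA^{2-p}$ and $\gamma=1/\max(\lambda,p)$. There are $c,C>0$, depending only on $d$ and $p$, such that for $0<t\le ct_*$
\begin{equation}\label{apriori}
\sup_{B_\rho}u(t)\le CA\,(t/t_*)^{-d/\lambda},\qquad\int_0^t\!\!\int_{B_\rho}|\nabla u|^{p-1}\le CA\rho^{d+1}(t/t_*)^\gamma .
\end{equation}
By scaling it suffices to consider $A=\rho=1$. For $p>2$ these are the estimates of \cite{DH1} and \cite[Chapter XI]{DiB}, which are stated in terms of $\sup_{R\ge1}R^{-\lambda/(p-2)}\int_{B_R}f\le1$. For $p<2$ they are the local $L^1$-, gradient and $L^1$--$L^\infty$ estimates of \cite{DH2} and \cite[Appendix A]{DGV}. For $p=2$ they follow from the heat kernel.

If $\|f\|_1\le M$, we may take $A=M\rho^{-d}$ and any centre. Hence
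\begin{equation}\label{global}
\|S(t)f\|_\infty\le Ct^{-d/\lambda}M^{p/\lambda},\qquad\frac1\rho\int_0^t\!\!\int_{B_\rho}|\nabla u|^{p-1}\le CM\Big(\frac t{\rho^\lambda M^{2-p}}\Big)^\gamma ,
\end{equation}
the second estimate holding for $t\le c\rho^\lambda M^{2-p}$. In particular, mass is conserved.

\medskip\noindent
\textbf{(K3) H\"older regularity} (\cite[Chapters III, IV, VIII, IX]{DiB}). A weak solution and its gradient are locally H\"older continuous, with local bounds controlled by local bounds on the solution. So a locally bounded sequence of weak solutions has a subsequence which converges locally uniformly, together with the gradients.

\medskip\noindent
\textbf{(K4) Second order regularity} (\cite{FPS}). For a weak solution $u$ and $s>-1$, the spatial derivatives of $|\nabla u|^{(p-2+s)/2}\nabla u$ belong to $L^2_{\rm loc}$. With $s=p-2$ this shows that $\partial_tu=\dv a(\nabla u)$ belongs to $L^2_{\rm loc}$ and vanishes a.e.\ on $\{\nabla u=0\}$. By Fubini's theorem, for almost every $x$,
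\begin{equation}\label{sard}
u(x,\cdot)\text{ is locally absolutely continuous and }\{u(x,t):\nabla u(x,t)=0\}\text{ is a null set.}
\end{equation}

\noindent
\textbf{(K5) Positivity.} If $U\ge0$ is a weak solution on $\R^d\times(0,\infty)$ and $U\not\equiv0$, then $U(x,\cdot)\not\equiv0$ for every $x$. For $p>2$ this follows by comparison with a small Barenblatt solution. For $p\le2$ it is a consequence of the Harnack inequality (see \cite[Chapter VII]{DiB}, \cite{DGV}).

\medskip
For $\sigma>0$ we put $u_\sigma(x,t)=\sigma u(x,\sigma^{p-2}t)$, which is a solution whenever $u$ is. Let $u\ge0$ be a semigroup solution on $\R^d$. Then \emph{$u_\sigma$ is nondecreasing in $\sigma$} (see \cite{BC1}). Indeed, for $\sigma\ge1$ we have $\sigma u(\sigma^{p-2}t+s)=S(t)(\sigma u(s))\ge u(t+s)$. Let $s\to0$ and use $(u_\sigma)_{\sigma'}=u_{\sigma\sigma'}$.

\subsection{A rigidity result}
\begin{proposition}\label{rigid}
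Let $p\ne2$, and let $U,V\ge0$ be weak solutions on $\R^d\times(0,\infty)$, neither identically zero. Assume that
\begin{itemize}
\item[(a)] at every point, $U_\sigma$ and $V_\sigma$ are nondecreasing in $\sigma$ and tend to $0$ as $\sigma\to0$;
\item[(b)] $Z^\sigma:=\max(U,V_\sigma)$ is a weak solution for every $\sigma>0$.
\end{itemize}
Then $U=V_\sigma$ for some $\sigma>0$.
\end{proposition}
\begin{proof}
By (K3), the nonnegative functions $Z^\sigma-U$ and $Z^\sigma-V_\sigma$ are $C^1$ in $x$. Their gradients vanish at their zeros, so
\begin{equation}\label{touch}
\nabla U=\nabla V_\sigma=\nabla Z^\sigma\quad\text{at every point where }U=V_\sigma .
\end{equation}

\emph{Step 1: for fixed $x$ and $\sigma$, the function $t\mapsto(U-V_\sigma)(x,t)$ does not take both signs.}
Suppose that it has strictly opposite signs at times $t_1<t_2$, for some $(x,\sigma)$. The same signs occur for all nearby pairs. We may therefore fix an $x$ at which both $U$ and $V$ satisfy \eqref{sard}, and an interval $I$ of values of $\sigma$, for which they occur. For $\sigma\in I$ let $t(\sigma)$ be the first zero of $(U-V_\sigma)(x,\cdot)$ in $(t_1,t_2)$. By (a), $t(\sigma)$ is monotone in $\sigma$.

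We claim that the common gradient \eqref{touch} at $(x,t(\sigma))$ is zero. Let $Y\in\{U,V_\sigma\}$ be the function which is smaller at $(x,t_1)$. Then $w=Z^\sigma-Y\ge0$ is positive at $(x,t)$ for $t_1\le t<t(\sigma)$ and vanishes at $(x,t(\sigma))$. If the gradient were not zero, then near this point $w$ would solve
\[
\partial_tw=\dv(B\nabla w),\qquad B=\int_0^1Da\big(\theta\nabla Z^\sigma+(1-\theta)\nabla Y\big)\,d\theta ,
\]
with $B$ bounded and uniformly elliptic. This contradicts Moser's Harnack inequality \cite{Mo}, and the claim follows.

Put $\alpha(\sigma)=U(x,t(\sigma))$, so that $\alpha(\sigma)/\sigma=V(x,\sigma^{p-2}t(\sigma))$. By the claim and \eqref{sard}, each of the functions $\alpha$ and $\alpha/\sigma$ maps $I$ into a null set. The function $\alpha$ has bounded variation, being an absolutely continuous function of a monotone one. Hence both functions are differentiable a.e. A derivative vanishes a.e.\ on any set whose image is null, so $\alpha'=0$ and $(\alpha/\sigma)'=0$ a.e. Consequently $\alpha=0$ a.e.\ in $I$.

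On the other hand, (a) implies that $t^{1/(p-2)}Z^\sigma(x,t)$ is monotone in $t$. It is positive at $t_1$ and at $t_2$, where $U\ne V_\sigma$. Hence $\alpha(\sigma)=Z^\sigma(x,t(\sigma))>0$, a contradiction.

\emph{Step 2: a matching parameter.}
For $h\in\R$ set $\hat U(x,h)=U_{e^h}(x,1)$ and $\hat V(x,h)=V_{e^h}(x,1)$. For each $x$ these functions of $h$ are nondecreasing and tend to $0$ at $-\infty$. By (K5) they do not vanish identically. Moreover,
\[
\hat U(x,h)-\hat V(x,h+b)=e^h\,(U-V_{e^b})\big(x,e^{(p-2)h}\big).
\]
By Step 1, the closed sets
\[
I_+(x)=\{b:\hat U(x,\cdot)\ge\hat V(x,\cdot+b)\},\qquad I_-(x)=\{b:\hat U(x,\cdot)\le\hat V(x,\cdot+b)\}
\]
cover $\R$. Neither is all of $\R$. Indeed, $I_+=\R$ would give $\hat U(x,\cdot)\ge\sup\hat V(x,\cdot)>0$, and $I_-=\R$ would give $\hat U(x,\cdot)\equiv0$. Hence they have a common point $b(x)$. It is unique, because $\hat V(x,\cdot)$ is monotone and nonconstant and therefore not periodic. Thus
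\[
\hat U(x,h)=\hat V(x,h+b(x))\quad\text{for all }x\text{ and }h.
\]
We have $b<b(x)$ if and only if $\hat U(x,h)>\hat V(x,h+b)$ for some $h$. This is an open condition on $x$, and so is $b>b(x)$. Hence $b(\cdot)$ is continuous.

\emph{Step 3: $b(\cdot)$ is constant.}
Fix $x_0$ and let $b_0=b(x_0)$. The function $\hat U(x,h)-\hat V(x,h+b_0)$ vanishes at $x=x_0$ for all $h$, and by \eqref{touch} so does its $x$-gradient. This gradient is jointly continuous. Hence
\[
\hat V(x,h+b(x))-\hat V(x,h+b_0)=o(|x-x_0|),
\]
locally uniformly in $h$. Choose $h_1<h_2$ with $\hat V(x_0,h_1+b_0)<\hat V(x_0,h_2+b_0)$. Integration over $h\in[h_1,h_2]$ gives
\[
\int_{b_0}^{b(x)}\big[\hat V(x,h_2+b)-\hat V(x,h_1+b)\big]\,db=o(|x-x_0|).
\]
For $x$ near $x_0$ the integrand is bounded below by a positive constant. So $b(x)-b_0=o(|x-x_0|)$. Thus $b(\cdot)$ has zero derivative everywhere, and the assertion holds with $\sigma=e^{b_0}$.
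\end{proof}

\subsection{The Cauchy problem}
\begin{theorem}\label{cauchy}
Let $\mu\ge0$ be a finite measure on $\R^d$. There is exactly one nonnegative semigroup solution $u$ with $u(t)\to\mu$ narrowly as $t\to0$. We denote it by $S(t)\mu$. It has mass $\mu(\R^d)$ and is nondecreasing in $\mu$. If $0\le f_j\in L^1(\R^d)$ and $f_j\to\mu$ narrowly, then $S(t)f_j\to S(t)\mu$ in $L^1(\R^d)$ for all $t>0$.
\end{theorem}
\begin{proof}
Let $f_j$ be as in the statement, for example mollifications of $\mu$. By \eqref{global} and (K3), a subsequence of $S(\cdot)f_j$ converges locally uniformly. The second estimate in \eqref{global} shows that $(S(t)f_j)_j$ is tight, so the convergence holds in $L^1(\R^d)$. It also gives $|\int(S(t)f_j-f_j)\zeta|\le C_\zeta t^\gamma$ for $\zeta\in C^1_c(\R^d)$ and small $t$. Thus the limit is a semigroup solution of mass $\mu(\R^d)$ which tends to $\mu$ narrowly. All remaining assertions follow from this and uniqueness.

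Let $u,v$ be two solutions with initial value $\mu$. If $p=2$, both equal the convolution of $\mu$ with the heat kernel. So assume $p\ne2$ and $M=\mu(\R^d)>0$.

\emph{Step 1: defect measures.}
The function $z^\sigma=\max(u,v_\sigma)$ is a subsolution. This is Kato's inequality: test the difference of the equations with $\varepsilon^{-1}T_\varepsilon((u-v_\sigma)^+)\varphi$, where $\varphi\ge0$, and let $\varepsilon\to0$. Hence $\kappa^\sigma:=\Delta_pz^\sigma-\partial_tz^\sigma$ is a nonnegative Radon measure on $\R^d\times(0,\infty)$. For $\zeta\in C_c^1(\R^d)$ and $0<s<t$,
\begin{equation}\label{balance}
\int z^\sigma(t)\zeta-\int z^\sigma(s)\zeta=-\int_s^t\!\!\int a(\nabla z^\sigma)\cdot\nabla\zeta-\int_{\R^d\times(s,t)}\zeta\,d\kappa^\sigma .
\end{equation}
We have $|\nabla z^\sigma|\le|\nabla u|+|\nabla v_\sigma|$. Letting $\zeta\uparrow1$ and using \eqref{global}, we see that $\kappa^\sigma$ has total mass at most $(1+\sigma)M$.

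It now follows from \eqref{balance} with $\sigma=1$ that $(v-u)^+(s)=z^1(s)-u(s)$ converges vaguely, as $s\to0$, to a measure $\nu$. Since $(v-u)^+\le v$, the convergence is narrow and $\nu=\theta\mu$ with $0\le\theta\le1$. We shall prove that $\theta=0$ $\mu$-a.e. Then $\|(v-u)^+(s)\|_1\to0$, so $v\le u$ by (K1), and $u=v$ by symmetry.

\emph{Step 2: choice of a point and of scales.}
Write $\overline B_r=\overline B_r(x_0)$ and $m(r)=r^{-d}\mu(\overline B_r)$. By the Besicovitch differentiation theorem (see \cite[Chapter 2]{Ma}), $\mu$-almost every $x_0$ satisfies $\liminf_{r\to0}m(r)>0$ and
\begin{equation}\label{typ}
\lim_{r\to0}\frac{\nu(\overline B_r)}{\mu(\overline B_r)}=\theta(x_0),\qquad
\lim_{j\to\infty}\lim_{r\to0}\frac{\kappa^\sigma(\overline B_r\times(0,1/j))}{\mu(\overline B_r)}=0\quad\text{for all rational }\sigma>0.
\end{equation}
For the last property, note that the inner limits decrease in $j$ and that their $\mu$-integrals are at most $\kappa^\sigma(\R^d\times(0,1/j))$, which tends to $0$.

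Fix such a point $x_0$. There are $r_n\to0$ and $A\ge1$ such that $m_n=m(r_n)$ satisfies
\begin{equation}\label{scales}
\inf_nm_n>0,\qquad m(Rr_n)\le Am_n\quad\text{for all }R\ge1 .
\end{equation}
If $m$ is bounded, any sequence of sufficiently small radii tending to $0$ will do. Otherwise choose $r_n\ge1/n$ with $m(r_n)\ge\frac12\sup_{r\ge1/n}m(r)$. Then $m_n\to\infty$, and therefore $r_n\to0$.

Put $t_n=r_n^pm_n^{2-p}$. We have $t_n\to0$: for $p>2$ because $\inf m_n>0$, and for $p<2$ because $t_n\le M^{2-p}r_n^\lambda$. Define the semigroup solutions
\[
u_n(x,t)=m_n^{-1}u(x_0+r_nx,t_nt),\qquad v_n(x,t)=m_n^{-1}v(x_0+r_nx,t_nt).
\]
From now on balls are centred at the origin, unless a centre is displayed. The initial value of $u_n$ and $v_n$ is $\mu_n(E)=\mu(x_0+r_nE)/(m_nr_n^d)$. It satisfies $\mu_n(\overline B_1)=1$ and $\mu_n(\overline B_R)\le AR^d$ for $R\ge1$. Let $\nu_n$ be the corresponding rescaling of $\nu$. The defect measure of $\max(u_n,(v_n)_\sigma)$ is
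\[
\kappa_n^\sigma(E\times I)=\kappa^\sigma\big((x_0+r_nE)\times t_nI\big)/(m_nr_n^d).
\]
For $R\ge1$, $t>0$ and $n$ so large that $t_nt<1/j$,
\[
\kappa_n^\sigma(\overline B_R\times(0,t))\le AR^d\,\frac{\kappa^\sigma(\overline B_{Rr_n}(x_0)\times(0,1/j))}{\mu(\overline B_{Rr_n}(x_0))}.
\]
Hence \eqref{typ} gives
\begin{equation}\label{vanish}
\nu_n(\overline B_1)\to\theta(x_0),\qquad\kappa_n^\sigma(\overline B_R\times(0,t))\to0\quad\text{for all rational }\sigma>0.
\end{equation}

\emph{Step 3: the blow-up limit.}
For fixed $n$ and all small $s$ we have $\int_{B_R}u_n(s)\le2^{d+1}AR^d$ for every $R\ge1$. Indeed, for large $R$ this follows from the finiteness of the mass, and narrow convergence handles the finitely many remaining integer radii. Apply \eqref{apriori} to $u_n(s)$ and let $s\to0$. With constants independent of $n$ and of $\rho\ge1$, we obtain for $t\le c'\rho^p$
\begin{equation}\label{unif}
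\sup_{B_\rho}u_n(t)\le C(t/\rho^p)^{-d/\lambda},\qquad\int_0^t\!\!\int_{B_\rho}|\nabla u_n|^{p-1}\le C\rho^{d+1}(t/\rho^p)^\gamma .
\end{equation}
The same holds for $v_n$. By (K3), along a subsequence, $u_n\to U$ and $v_n\to V$ locally uniformly together with the gradients. We may also assume that $\mu_n\to\tau$ vaguely, and then $\tau(\overline B_1)\ge1$. By the second estimate in \eqref{unif}, $U(t)$ and $V(t)$ tend vaguely to $\tau$ as $t\to0$. In particular $U,V\not\equiv0$.

We check the hypotheses of Proposition \ref{rigid}. Monotonicity in $\sigma$ passes to the limit. The first estimate in \eqref{unif}, with $\rho=\max(1+|x|,(t/c')^{1/p})$, gives $U(x,t)\le C_x(1+t^{-d/\lambda})$. Hence
\[
U_\sigma(x,t)\le C_x\big(\sigma+\sigma^{p/\lambda}t^{-d/\lambda}\big)\to0\quad\text{as }\sigma\to0 .
\]
The same holds for $V$, which proves (a).

The gradients of $\max(u_n,(v_n)_\sigma)$ are locally bounded. They converge a.e.\ to the gradient of $\max(U,V_\sigma)$, because $\nabla U=\nabla V_\sigma$ a.e.\ on $\{U=V_\sigma\}$. By \eqref{vanish}, $\max(U,V_\sigma)$ is therefore a weak solution for rational $\sigma$. The same limit argument, applied to rational $\sigma_j\to\sigma$, gives (b) for all $\sigma$.

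Thus $U=V_\sigma$ for some $\sigma$. Letting $t\to0$ we find $\tau=\sigma\tau$. So $\sigma=1$ and $U=V$.

\emph{Step 4: conclusion.}
Take $\zeta\in C_c^1(B_2)$ with $\one_{\overline B_1}\le\zeta\le1$. Use the rescaled form of \eqref{balance} with $\sigma=1$, let $s\to0$, and subtract the equation for $u_n$. By \eqref{unif}, for small $t$,
\[
\nu_n(\overline B_1)\le\int(v_n-u_n)^+(t)\,\zeta+Ct^\gamma+\kappa_n^1(\overline B_2\times(0,t)).
\]
Let $n\to\infty$. From $U=V$ and \eqref{vanish} we get $\theta(x_0)\le Ct^\gamma$. Hence $\theta(x_0)=0$.
\end{proof}

The following consequence answers the question from \cite{DH1}, with no restriction on the mass. It is not needed later.

\begin{corollary}\label{DH}
Let $p>2$, and let $u,v\ge0$ be weak solutions on $\R^d\times(0,T)$. If $u(t)$ and $v(t)$ converge vaguely to the same Radon measure $\mu$ as $t\to0$, then $u=v$.
\end{corollary}
\begin{proof}
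Let $\zeta\in C_c(\R^d;[0,1])$. Comparison on large balls gives $S(t)(\zeta u(s))\le u(t+s)$. By Theorem \ref{cauchy}, $S(t)(\zeta\mu)\le u(t)$, and the same holds for $v$. If $0\le\psi\in C_c(\R^d)$ and $\zeta=1$ on the support of $\psi$, then
\[
\int|u(t)-v(t)|\psi\le\int\big(u(t)+v(t)-2S(t)(\zeta\mu)\big)\psi\to0\quad\text{as }t\to0 .
\]
By the uniqueness theorem of DiBenedetto and Herrero (\cite{DH1}, \cite[Chapter XI]{DiB}), two nonnegative weak solutions coincide if their difference tends to $0$ in $L^1_{\rm loc}(\R^d)$ as $t\to0$.
\end{proof}

\subsection{The Dirichlet problem}
\begin{theorem}\label{dirichlet}
Let $\mu\in\mathcal M(D)$. There is exactly one semigroup solution $v$ on $D$ such that $\sup_t\|v(t)\|_1<\infty$ and $v(s_j)\to\mu$ narrowly on $\overline D$ along some sequence $s_j\to0$. We denote it by $S_D(t)\mu$. It tends to $\mu$ narrowly on $\overline D$ as $t\to0$, and
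\[
\|S_D(t)\mu\|_1\le\|\mu\|,\qquad\|S_D(t)\mu-S_D(t)\mu'\|_1\le\|\mu-\mu'\| .
\]
If $\mu$ is a random measure, then $S_D(t)\mu$ is $\F_0$-measurable.
\end{theorem}
\begin{proof}
\emph{Uniqueness.} Extend $v$ by zero. Along a subsequence, $v^\pm(s_j)\to\nu^\pm$ narrowly on $\overline D$, where $\nu^\pm\ge0$ and $\nu^+-\nu^-=\mu$. By (K1), $v^\pm(t+s_j)\le S(t)v^\pm(s_j)$. So Theorem \ref{cauchy} gives $v^\pm(t)\le S(t)\nu^\pm$. The norms $\|v^\pm(t)\|_1$ are nonincreasing in $t$. As $t\to0$ they therefore tend to $\nu^\pm(\overline D)$, which is the mass of $S(t)\nu^\pm$. Hence
\[
\|S(t)\nu^\pm-v^\pm(t)\|_{L^1(\R^d)}\to0\quad\text{as }t\to0 .
\]
Since $\min(v^+,v^-)=0$, it follows that
\[
(\nu^+\wedge\nu^-)(\R^d)=\|S(t)(\nu^+\wedge\nu^-)\|_1\le\big\|\min\big(S(t)\nu^+,S(t)\nu^-\big)\big\|_1\to0 .
\]
Thus $\nu^\pm=\mu^\pm$ is the Jordan decomposition of $\mu$, and $\|v(t)-S(t)\mu^++S(t)\mu^-\|_1\to0$. So the $L^1$-distance of any two solutions tends to $0$ as $t\to0$. They coincide because $S_D(t)$ is a contraction.

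\emph{Existence.} Let $f_n\in C_c^\infty(D)$ be obtained from $\mu$ by a fixed procedure of cutting off near $\partial D$ and mollifying. Then $f_n$ is linear in $\mu$, $\|f_n\|_1\le\|\mu\|$, and $f_n\to\mu$ narrowly. The functions $v_n(t)=S_D(t)f_n$ satisfy $\|v_n(t)\|_1\le\|\mu\|$ and, by \eqref{global}, $\|v_n(t)\|_\infty\le Ct^{-d/\lambda}$. By (K3), a subsequence converges in $L^1(D)$ for every $t>0$ to a semigroup solution $v$.

Choose $q$ with $\max(1,p-1)<q<1+\lambda/d$. By \eqref{en} and Lemma \ref{flux} with $k=1$, for small $t$,
\[
\int_0^t\!\!\int_D|\nabla v_n|^{p-1}\le C\Big(\int_0^t\tau^{-(q-1)d/\lambda}\,d\tau\Big)^{1/p}.
\]
The right-hand side is independent of $n$ and tends to $0$ with $t$. Hence $v(t)\to\mu$ vaguely in $D$. Since $\|v(t)\|_1\le\|\mu\|$, no mass accumulates at $\partial D$, and the convergence is narrow. By uniqueness the whole sequence $v_n$ converges. This gives the remaining assertions.
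\end{proof}

\section{Existence and uniqueness for measure initial data}\label{S7}
We return to the stochastic problem, still with $\lambda>0$. The next lemma shows that the noise is negligible for short times, however concentrated the initial value is.

\begin{lemma}\label{short}
There is $t_0\in(0,T]$ with the following property. For every $0\le Y\in L^1(\Omega)$ there is a function $e_Y$ with $e_Y(t)\to0$ as $t\to0$, such that
\[
\E\|u(t)-S_D(t-s)u(s)\|_1\le e_Y(t)
\]
whenever $0\le s<t\le t_0$ and $u$ is a renormalized solution on $[s,T]$ with $\|u(s)\|_1\le Y$ a.s.
\end{lemma}
\begin{proof}
Put $\Gamma(t)=(\E\int_0^t\|g\|_2^2)^{1/2}$ and, for $N\ge1$, $\Omega_N=\{\|u(s)\|_1\le N\}\in\F_s$. We claim that
\begin{equation}\label{claim}
\E\big[\one_{\Omega_N}\|u(t)-S_D(t-s)u(s)\|_1\big]\le C_Nt^{1/4}+C\,\Gamma(t).
\end{equation}
On the complement of $\Omega_N$, compare $u$ with the strong solution starting from $0$ at time $s$. By Theorem \ref{contr} and \eqref{L2}, the corresponding expectation is at most $2\,\E[Y\one_{\{Y>N\}}]+C\Gamma(t)$. So the lemma follows from \eqref{claim}, with
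\[
e_Y(t)=\inf_{N\ge1}\big\{C_Nt^{1/4}+2\,\E[Y\one_{\{Y>N\}}]\big\}+C\,\Gamma(t).
\]

To prove \eqref{claim}, we keep $\Omega_N$ fixed and replace $u(s)$ by $T_n(u(s))$, which is allowed by Theorem \ref{contr}. We also shift time so that $s=0$. Then $u$ is a strong solution, and $v(\tau)=S_D(\tau)u(0)$ is a bounded strong solution without noise. Let $w=u-v$, $\langle v\rangle=(1+v^2)^{1/2}$, $\varepsilon=\sqrt\tau$ and $0<\delta_0<\infty$. We use a smoothing of $|w|$ whose width adapts to $v$:
\[
F(\tau,w,v)=\delta\,\eta(w/\delta),\qquad\delta=\delta_0+\varepsilon\langle v\rangle .
\]
Write $r=w/\delta$ and $\eta_0(r)=\eta(r)-r\eta'(r)\in[0,1]$. Then
\begin{gather*}
F_w=\eta'(r),\qquad F_v=\varepsilon\frac v{\langle v\rangle}\eta_0(r),\qquad\partial_\tau F=\frac{\langle v\rangle}{2\sqrt\tau}\,\eta_0(r),\\
F_{ww}=\frac{\eta''(r)}\delta,\qquad F_{wv}=-\varepsilon\frac v{\langle v\rangle}\,r\,F_{ww},\qquad F_{vv}=\frac{\varepsilon\,\eta_0(r)}{\langle v\rangle^3}+\varepsilon^2\frac{v^2}{\langle v\rangle^2}\,r^2F_{ww}\ge0 .
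\end{gather*}
Proposition \ref{ito} applies to $(w,v)$ on $[\tau_0,t]$ for every $\tau_0>0$. Its gradient terms are
\[
-F_{ww}\,\Theta(\nabla u,\nabla v)-F_{wv}\big[(a(\nabla u)-a(\nabla v))\cdot\nabla v+a(\nabla v)\cdot\nabla w\big]-F_{vv}|\nabla v|^p .
\]
Since $\eta''(r)=0$ for $|r|\ge1$, we have $|F_{wv}|\le\varepsilon F_{ww}$. Take $t_0\le\min(1,\varepsilon_0^2)$, with $\varepsilon_0$ from Lemma \ref{vec}(b). By that lemma, the gradient terms are at most
\[
C\varepsilon^2F_{ww}|\nabla v|^p\le C\sqrt\tau\,|\nabla v|^p/\langle v\rangle .
\]
Where $F_{ww}\ne0$ we have $|u|\le|v|+\delta$. So the It\^o correction satisfies
\[
\tfrac12F_{ww}|\Phi(u)|^2\le\frac C\delta\big(g^2+v^2+\delta^2\big)\le C\Big(\frac{g^2}{\delta_0}+\delta_0+\frac{\langle v\rangle}{\sqrt\tau}\Big).
\]
Multiply by $\one_{\Omega_N}$, take expectations and let $\tau_0\to0$. Since $w(0)=0$, $F\ge|w|$ and $\|v(\tau)\|_1\le N$ on $\Omega_N$, we obtain
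\[
\E\big[\one_{\Omega_N}\|w(t)\|_1\big]\le C\delta_0+\frac{C\,\Gamma(t)^2}{\delta_0}+C_N\sqrt t+C\,\E\Big[\one_{\Omega_N}\int_0^t\!\sqrt\tau\int_D\frac{|\nabla v|^p}{\langle v\rangle}\,dx\,d\tau\Big].
\]
For the last term let $\Lambda(y)=\int_0^y\operatorname{arsinh}$, so that $\frac d{d\tau}\int_D\Lambda(v)=-\int_D|\nabla v|^p/\langle v\rangle$. On $\Omega_N$, \eqref{global} gives
\[
0\le\int_D\Lambda(v(\tau))\le N\operatorname{arsinh}\|v(\tau)\|_\infty\le C_N(1+|\log\tau|).
\]
Integration by parts in $\tau$ bounds the last term by $C_N\int_0^t\tau^{-1/2}(1+|\log\tau|)\,d\tau\le C_Nt^{1/4}$. Minimizing over $\delta_0$ proves \eqref{claim}.
\end{proof}

\begin{theorem}\label{measure}
Let $p>2d/(d+1)$ and let $\mu$ be a random measure. Then \eqref{P} has a unique renormalized solution $u$, and
\begin{equation}\label{asym}
\lim_{t\to0}\E\|u(t)-S_D(t)\mu\|_1=0 .
\end{equation}
The solutions $u,u'$ for $\mu,\mu'$ satisfy
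\[
\sup_{0<t\le T}\E\|u(t)-u'(t)\|_1\le\E\|\mu-\mu'\|,\qquad\E\sup_{0<t\le T}\|u(t)-u'(t)\|_1\le C\,\E\|\mu-\mu'\| .
\]
\end{theorem}
\begin{proof}
\emph{Existence.} Let $v(t)=S_D(t)\mu$ and $Y=\|\mu\|$. Let $u^s$ be the renormalized solution on $[s,T]$ with $u^s(s)=v(s)$. By Lemma \ref{short}, $\E\|u^s(t)-v(t)\|_1\le e_Y(t)$ for $0<s<t\le t_0$. For $0<s'<s\le t_0$, Theorem \ref{contr} therefore gives
\[
\E\sup_{s\le t\le T}\|u^{s'}(t)-u^s(t)\|_1\le C\,\E\|u^{s'}(s)-v(s)\|_1\le Ce_Y(s).
\]
Hence, as $s\to0$, $u^s$ converges to a process $u$ in $L^1(\Omega;C([s_0,T];L^1(D)))$ for every $s_0>0$. By Theorems \ref{contr} and \ref{exL1}, $u$ is the renormalized solution on $[s_0,T]$ with initial value $u(s_0)$. Moreover $\E\|u(t)-v(t)\|_1\le e_Y(t)$ for $t\le t_0$. Together with Theorem \ref{dirichlet}, this shows that $u$ satisfies Definition \ref{defM}.

\emph{Every solution satisfies \eqref{asym}.} Let $u$ be a renormalized solution of \eqref{P}. By \eqref{sup}, $Y=\sup_{0<t\le T}\|u(t)\|_1$ is integrable. Choose $s_j\downarrow0$ with $\sum_je_Y(s_j)<\infty$ and put $v_j(t)=S_D(t-s_j)u(s_j)$. By (K1) and Lemma \ref{short},
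\[
\E\sup_{t\ge s_j}\|v_j(t)-v_{j+1}(t)\|_1\le\E\|u(s_j)-v_{j+1}(s_j)\|_1\le e_Y(s_j).
\]
So, almost surely, $v_j(t)$ converges in $L^1(D)$ for every $t>0$. The limit $\tilde v$ is a semigroup solution with $\|\tilde v(t)\|_1\le Y$. Fatou's lemma and Lemma \ref{short} give
\[
\E\|u(t)-\tilde v(t)\|_1\le e_Y(t)\qquad(0<t\le t_0).
\]
In particular $\|u(s_j)-\tilde v(s_j)\|_1\to0$ a.s. Along a subsequence, $\int u(s_j)\zeta\to\int\zeta\,d\mu$ a.s.\ for all $\zeta$ in a countable dense subset of $C(\overline D)$. Since $Y<\infty$, it follows that a.s.\ $\tilde v(s_j)\to\mu$ narrowly on $\overline D$ along this subsequence. Theorem \ref{dirichlet} shows that $\tilde v=S_D(\cdot)\mu$ a.s., which proves \eqref{asym}.

\emph{Uniqueness and contraction.} Let $u,u'$ be any solutions for $\mu,\mu'$. By \eqref{asym} and Theorem \ref{dirichlet},
\[
\limsup_{s\to0}\E\|u(s)-u'(s)\|_1\le\E\|\mu-\mu'\| .
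\]
Apply Theorem \ref{contr} on $[s,T]$ and let $s\to0$.
\end{proof}

\section{Optimality of the range of \texorpdfstring{$p$}{p}}\label{S8}
Without noise, the obstruction below is classical (see \cite{DH2}). We show that no noise satisfying \eqref{phi} removes it. This proves Theorem \ref{main}(c).

\begin{theorem}
Let $1<p\le2d/(d+1)$. If \eqref{P} has a renormalized solution, then $\E\,\mu(\{x_0\})=0$ for every $x_0\in D$.
\end{theorem}
\begin{proof}
Here $p<2$ and $\lambda\le0$. Estimate \eqref{en} holds on every interval $[s,T]$. Letting $s\to0$, we see that the hypothesis of Lemma \ref{flux} is satisfied. Let $B_\rho=B_\rho(x_0)\subset D$ with $\rho\le1$. The lemma with $q=1$ and $k=\rho^{-d}$ gives
\[
\frac1\rho\,\E\int_0^t\!\!\int_{B_\rho}|\nabla u|^{p-1}\le C\rho^{-1+d(2-p)/p}\,t^{1/p}=C\rho^{-\lambda/p}t^{1/p}\le Ct^{1/p}.
\]
Choose $\zeta_\rho\in C_c^\infty(B_\rho;[0,1])$ with $\zeta_\rho(x_0)=1$ and $|\nabla\zeta_\rho|\le C/\rho$. Test Definition \ref{defL1}(ii) for $H=H_k$ with $\zeta_\rho$ and take expectations. Let $k\to\infty$ along a sequence with $E_k(u)\to0$. We obtain
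\[
\Big|\E\int_D(u(t)-u(s))\zeta_\rho\Big|\le Ct^{1/p}\qquad(0<s<t),
\]
with $C$ independent of $s$ and $\rho$. Let $s\to0$, using the integrability of $\sup_s\|u(s)\|_1$, and then let $\rho\to0$. Since $u(t)\in L^1(\Omega\times D)$, this yields $|\E\,\mu(\{x_0\})|\le Ct^{1/p}$ for every $t\in(0,T]$.
\end{proof}

\section{Appendix}
\subsection{Proof of Proposition \ref{ito}}
We use the smoothing operators $\Pi_n$ of \cite[Lemma 4.1]{SZ1}, obtained by cutting off near $\partial D$ and mollifying. They map $W^{-1,p'}(D)+L^1(D)$ continuously into $W_0^{1,p}(D)\cap L^\infty(D)$ and have smooth values. They converge strongly to the identity on each of the spaces $W^{1,p}_0(D)$, $L^2(D)$, $L^1(D)$ and $W^{-1,p'}(D)$, and so they are uniformly bounded on each of them.

Apply $\Pi_n$ to the equations. For fixed $x$, use the finite-dimensional It\^o formula for $F(t,\Pi_nX(t,x))$. Multiply by $\psi$ and integrate over $D$. By dominated convergence:
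\begin{itemize}
\item $\Pi_nX^i\to X^i$ in $L^p(\Omega\times(s,T);W^{1,p}_0(D))$, and in $L^2(\Omega\times D)$ at each time;
\item $\Pi_n\dv G^i\to\dv G^i$ in $L^{p'}(\Omega\times(s,T);W^{-1,p'}(D))$;
\item $\Pi_nf^i\to f^i$ in $L^1$, and $\Pi_nh^i\to h^i$ in $L^2$ with values in $\ell^2$.
\end{itemize}
The functions $F_i(t,\Pi_nX)$ and $F_{ij}(t,\Pi_nX)$ are bounded and converge in measure. By the chain rule and the assumption on $\psi$, we have $\psi F_i(t,\Pi_nX)\to\psi F_i(t,X)$ in $L^p(\Omega\times(s,T);W^{1,p}_0(D))$. Hence all Lebesgue integrals converge in $L^1(\Omega)$, and the stochastic integral converges in $L^2(\Omega)$ by the It\^o isometry. This proves the formula for each fixed time. Both sides are continuous in time, so it holds a.s.\ for all times. \qed

\subsection{Two vector inequalities}
\begin{lemma}\label{vec}
Let $1<p<\infty$ and $\xi,\zeta\in\R^d$.
\begin{itemize}
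\item[(a)] For every $\varepsilon>0$,
\[
|\xi-\zeta|^p+|a(\xi)-a(\zeta)|^{p'}\le\varepsilon(|\xi|^p+|\zeta|^p)+C_\varepsilon\,\Theta(\xi,\zeta).
\]
\item[(b)] There are $\varepsilon_0,C>0$, depending only on $p$, such that for $0<\varepsilon\le\varepsilon_0$,
\[
\varepsilon\big(|a(\xi)-a(\zeta)|\,|\zeta|+|a(\zeta)|\,|\xi-\zeta|\big)\le\Theta(\xi,\zeta)+C\varepsilon^2|\zeta|^p .
\]
\end{itemize}
\end{lemma}
\begin{proof}
All terms are $p$-homogeneous. Part (a) follows by compactness on the set $|\xi|^p+|\zeta|^p=1$, because $\Theta>0$ off the diagonal.

In (b) we may assume $|\zeta|=1$. Put $h=|\xi-\zeta|$. The standard bounds for $a$ read
\[
\Theta\ge c\,h^2(1+h)^{p-2},\qquad|a(\xi)-a(\zeta)|\le Ch(1+h)^{p-2}.
\]
If $h\le1$, the left-hand side of (b) is at most $C\varepsilon h\le\Theta+C\varepsilon^2$. If $h>1$, it is at most $C\varepsilon h^{\max(1,p-1)}\le C\varepsilon h^p$, which does not exceed $\Theta$ for small $\varepsilon$.
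\end{proof}

\begin{thebibliography}{99}
\bibitem{BC1} Ph.~B\'enilan, M.~G.~Crandall, Regularizing effects of homogeneous evolution equations, in: \emph{Contributions to Analysis and Geometry}, Johns Hopkins Univ. Press, 1981, 23--39.
\bibitem{BC2} Ph.~B\'enilan, M.~G.~Crandall, Completely accretive operators, in: \emph{Semigroup Theory and Evolution Equations}, Dekker, 1991, 41--75.
\bibitem{Bl} D.~Blanchard, Truncations and monotonicity methods for parabolic equations, \emph{Nonlinear Anal.} 21 (1993), 725--743.
\bibitem{BM} D.~Blanchard, F.~Murat, Renormalised solutions of nonlinear parabolic problems with $L^1$ data: existence and uniqueness, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 127 (1997), 1137--1152.
\bibitem{BMR} D.~Blanchard, F.~Murat, H.~Redwane, Existence and uniqueness of a renormalized solution for a fairly general class of nonlinear parabolic problems, \emph{J. Differential Equations} 177 (2001), 331--374.
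\bibitem{BG} L.~Boccardo, T.~Gallou\"et, Non-linear elliptic and parabolic equations involving measure data, \emph{J. Funct. Anal.} 87 (1989), 149--169.
\bibitem{CQW} X.~Chen, Y.~Qi, M.~Wang, Singular solutions of parabolic $p$-Laplacian with absorption, \emph{Trans. Amer. Math. Soc.} 359 (2007), 5653--5668.
\bibitem{DiB} E.~DiBenedetto, \emph{Degenerate Parabolic Equations}, Springer, 1993.
\bibitem{DGV} E.~DiBenedetto, U.~Gianazza, V.~Vespri, \emph{Harnack's Inequality for Degenerate and Singular Parabolic Equations}, Springer, 2012.
\bibitem{DH1} E.~DiBenedetto, M.~A.~Herrero, On the Cauchy problem and initial traces for a degenerate parabolic equation, \emph{Trans. Amer. Math. Soc.} 314 (1989), 187--224.
\bibitem{DH2} E.~DiBenedetto, M.~A.~Herrero, Non-negative solutions of the evolution $p$-Laplacian equation. Initial traces and Cauchy problem when $1<p<2$, \emph{Arch. Rational Mech. Anal.} 111 (1990), 225--290.
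\bibitem{FPS} Y.~Feng, M.~Parviainen, S.~Sarsa, On the second-order regularity of solutions to the parabolic $p$-Laplace equation, \emph{J. Evol. Equ.} 22 (2022); arXiv:2110.07943.
\bibitem{KV} S.~Kamin, J.~L.~V\'azquez, Fundamental solutions and asymptotic behaviour for the $p$-Laplacian equation, \emph{Rev. Mat. Iberoamericana} 4 (1988), 339--354.
\bibitem{KR} N.~V.~Krylov, B.~L.~Rozovskii, Stochastic evolution equations, \emph{J. Soviet Math.} 16 (1981), 1233--1277.
\bibitem{La} Ph.~Lauren\c{c}ot, A remark on the uniqueness of fundamental solutions to the $p$-Laplacian equation, $p>2$, \emph{Portugal. Math.} 55 (1998), no.~4.
\bibitem{LR} W.~Liu, M.~R\"ockner, \emph{Stochastic Partial Differential Equations: An Introduction}, Springer, 2015.
\bibitem{Ma} P.~Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge Univ. Press, 1995.
\bibitem{Mo} J.~Moser, A Harnack inequality for parabolic differential equations, \emph{Comm. Pure Appl. Math.} 17 (1964), 101--134.
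\bibitem{NV} T.~Nguyen Phuoc, L.~V\'eron, Initial trace of positive solutions of a class of degenerate heat equation with absorption, arXiv:1101.1576.
\bibitem{Pi} M.~Pierre, Uniqueness of the solutions of $u_t-\Delta\varphi(u)=0$ with initial datum a measure, \emph{Nonlinear Anal.} 6 (1982), 175--187.
\bibitem{Pr} D.~Preiss, Geometry of measures in $\R^n$: distribution, rectifiability, and densities, \emph{Ann. of Math.} 125 (1987), 537--643.
\bibitem{SZ1} N.~Sapountzoglou, A.~Zimmermann, Well-posedness of renormalized solutions for a stochastic $p$-Laplace equation with $L^1$-initial data, arXiv:1908.11186.
\bibitem{SZ2} N.~Sapountzoglou, A.~Zimmermann, Renormalized solutions for stochastic $p$-Laplace equations with $L^1$-initial data: the multiplicative case, arXiv:2102.12414.
\end{thebibliography}
\end{document}
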